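\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\KG}{\operatorname{KG}}
\newcommand{\Assoc}{\operatorname{Assoc}}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Hamiltonian Kneser graphs: graph associahedra and truncated cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kneser graph of a polytope joins two vertices when no facet contains both.
Molnar, Pohoata and Zheng proved that this graph is Hamiltonian for associahedra
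and permutohedra, and asked for which graph associahedra the same is true. We
answer their question completely. In particular, the Kneser graph is Hamiltonian
for every connected graph with at least three nodes. The reason is that a
Hamiltonian cycle can be carried through the truncation of any face of
codimension two in a flag simple polytope. For every polytope of dimension at
least two obtained from a cube by such truncations, we find that the Kneser graph
is Hamiltonian exactly when the polytope has no square factor. The same method
covers flag nestohedra, generalized associahedra of all finite types, and all
flag simple polytopes of dimension three.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: Kneser graphs}
The Kneser graph of a family of sets has the members of the family as its
vertices, two of them being adjacent when they are disjoint. For the family of
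$k$-subsets of an $n$-set, Lov\'asz determined the chromatic number \cite{Lov}.
Merino, M\"utze and Namrata completed a long line of work by showing that these
graphs are Hamiltonian for all $n\ge 2k+1$, with the exception of the Petersen
graph \cite{MMN}.

A vertex of a polytope $P$ is determined by the set of facets which contain it,
so $P$ too has a Kneser graph $\KG(P)$. Two vertices are adjacent in $\KG(P)$ when
they lie on no common facet, that is, when the segment between them passes through
the interior of $P$. If $P$ is the associahedron, the vertices of $\KG(P)$ are the
triangulations of a convex $n$-gon and the edges join triangulations without a
common diagonal. Molnar, Pohoata, Zheng and Zhu showed that this graph has
chromatic number $n-2$ \cite{MPZZ}. Molnar, Pohoata and Zheng then proved that it
is Hamiltonian for $n\ge5$ \cite{MPZ}. They cover the graph by the orbits of the
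rotation of the polygon, and they join the orbits with the help of a Hamiltonian
cycle of flips. They also treat the permutohedron, whose Kneser graph is very
dense.

\subsection{Background: Graph associahedra}
Carr and Devadoss attach a simple polytope $\Assoc(G)$ to each graph $G$
\cite{CD,Dev}. Paths give associahedra, cycles give cyclohedra, and complete
graphs give permutohedra. Manneville and Pilaud proved that the $1$-skeleton of
$\Assoc(G)$ is Hamiltonian whenever $G$ has at least two edges \cite{MP}. The
corresponding problem for the Kneser graph is posed in \cite[Section 4]{MPZ}:
\begin{quote}
\emph{For which graphs $G$ is $\KG(\Assoc(G))$ Hamiltonian?}
\end{quote}
Paths and complete graphs are settled in \cite{MPZ}, and arguments are indicated
there for cycles and for nearly complete graphs. The authors also ask whether a
single argument can handle both sparse and dense graphs. A general graph
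associahedron has no symmetry to take the place of rotation, and density is of no
help even for a path.

We use a different feature of these polytopes. By a theorem of Volodin
\cite{Vol}, each of them is a \emph{$2$-truncated cube}: it is obtained from a
cube by repeatedly cutting off a face of codimension two. The Kneser graph of the
cube is a perfect matching, which we regard as a collection of cycles of length
two. We follow these cycles through the truncations. At each step the new
vertices can be threaded into the existing cycles, and there is enough freedom in
doing so that no cycle is broken apart and certain cycles are forced to merge.

\subsection{Summary}
\subsubsection{Notation}
We write $[n]=\{1,\dots,n\}$, and we abbreviate $\sigma\cup\{x\}$ and
$\sigma\setminus\{x\}$ to $\sigma+x$ and $\sigma-x$. The vertices of the graph $G$
in $\Assoc(G)$ are called \emph{nodes}. The maximal faces of a simplicial complex
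are called \emph{chambers}, so that the word facet always refers to a polytope.
All graphs and complexes are finite, and polytopes are considered up to
combinatorial equivalence. A Hamiltonian cycle has at least three vertices.

\subsubsection{Main results}
Theorem~\ref{t:graph} answers the question above: \emph{$\KG(\Assoc(G))$ is
Hamiltonian if and only if $G$ has a component with at least three nodes and at
most one component with exactly two nodes.} Here the polytope of a disconnected
graph is the product of the polytopes of its components; the other convention in
use is treated in Remark~\ref{r:simplex}.

This is a special case of Theorem~\ref{t:main}, which applies to every complex
obtained from the boundary of a cross-polytope by vertex splits. For a
$2$-truncated cube $P$ of dimension at least two it says that $\KG(P)$ is
Hamiltonian if and only if it is connected, and that this happens if and only if
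$P$ is not the product of a square and another polytope
(Corollary~\ref{c:cube}). Corollaries~\ref{c:nesto}, \ref{c:cluster}
and~\ref{c:three} give the consequences for flag nestohedra, generalized
associahedra and flag simple $3$-polytopes.

The central step is Theorem~\ref{t:lift}, which lifts a cover by cycles through a
vertex split. It rests on Lemma~\ref{l:perm}: the chambers of any closed flag
complex can be permuted so that each is sent to a disjoint one. Building a
Hamiltonian cycle by merging the cycles of a cover is also the plan of
\cite{MMN,MPZ}, and our way of choosing the mergers is Kotzig's exchange argument
for Euler tours \cite{Kot}. Neither the theorem of \cite{MPZ} nor the
Hamiltonicity of any flip graph is used.

\subsubsection{Overview of subsequent sections}
Section~\ref{s:review} recalls flag complexes, tubings and vertex splits.
Section~\ref{s:covers} produces disjoint chambers and explains how cycles are
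merged. In Section~\ref{s:lift} we lift cycles through one split, and in
Section~\ref{s:cubes} we keep track of them along a sequence of splits.
Section~\ref{s:graphs} contains the application to graph associahedra, and
Section~\ref{s:other} the remaining applications.

\section{Review of flag complexes and tubings}\label{s:review}

A simplicial complex is \emph{flag} if its faces are exactly the cliques of its
graph. We may therefore describe a flag complex by saying which of its vertices
are adjacent. The subcomplex of $K$ induced on a set $E$ of vertices is written
$K[E]$. In a flag complex, the link of a face is the subcomplex induced on the
common neighbors of its vertices.

\begin{defn}
A \emph{closed flag complex of rank $d$} is a flag complex in which every chamber
has $d$ vertices and every face with $d-1$ vertices lies in exactly two chambers.
The complex $\{\emptyset\}$ is closed of rank $0$. For $d\ge1$, the \emph{Kneser
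graph} $\KG(K)$ of such a complex has the chambers as its vertices and the pairs
of disjoint chambers as its edges.
\end{defn}

The link of a face with $j$ vertices is a closed flag complex of rank $d-j$. If
$\sigma$ is a chamber and $x\in\sigma$, there is a unique vertex $x'\ne x$ for
which $\sigma-x+x'$ is a chamber. We call $x'$ the \emph{flip} of $x$ in $\sigma$.
A vertex is never adjacent to its flip, since otherwise $\sigma+x'$ would be a
clique with $d+1$ vertices.

The \emph{dual complex} $K$ of a simple $d$-polytope $P$ has the facets of $P$ as
its vertices, and the sets of facets with a common point as its faces. Its
chambers correspond to the vertices of $P$, and $\KG(K)=\KG(P)$. We call $P$ flag
if $K$ is flag, and then $K$ is closed of rank $d$. Products of polytopes
correspond to joins of complexes. The dual complex of the $d$-cube is the boundary
$O_d$ of the cross-polytope. It has $d$ pairs of vertices, and two vertices are
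adjacent unless they form a pair.

\begin{defn}
Let $G$ be a connected simple graph with node set $V$. A \emph{tube} is a nonempty
subset of $V$ which induces a connected subgraph. Two tubes are \emph{compatible}
if one contains the other or if their union is not a tube. The \emph{tubing
complex} $\N(G)$ is the flag complex on the tubes other than $V$, with
compatibility as adjacency.
\end{defn}

Carr and Devadoss \cite{CD} proved that $\N(G)$ is the dual complex of a simple
polytope of dimension $|V|-1$. This is the \emph{graph associahedron} $\Assoc(G)$.
For a disconnected graph we let $\Assoc(G)$ be the product of the graph
associahedra of the components.

We also need the standard operation inverse to the contraction of an edge in a
flag sphere (see \cite{LN}). We set it up in the form in which it will be used.

\begin{defn}\label{d:split}
Let $K$ be a closed flag complex of rank $d\ge2$, and let $v$ be a vertex. Suppose
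that the set of neighbors of $v$ is partitioned as $A\sqcup E\sqcup B$ so that:
\begin{enumerate}
\item[(S1)] no vertex of $A$ is adjacent to a vertex of $B$;
\item[(S2)] $L=K[E]$ is a closed flag complex of rank $d-2$;
\item[(S3)] for every chamber $\rho$ of $L$, the two chambers of $K$ containing
$\rho+v$ are
\[
\alpha(\rho)=\rho+v+a(\rho)\qquad\text{and}\qquad\beta(\rho)=\rho+v+b(\rho),
\]
where $a(\rho)\in A$ and $b(\rho)\in B$.
\end{enumerate}
Replace $v$ by two adjacent vertices $v_A$ and $v_B$, join $v_A$ to $A\cup E$, and
join $v_B$ to $B\cup E$. The flag complex $K'$ of the resulting graph is a
\emph{split} of $K$.
\end{defn}

Both $A$ and $B$ are nonempty by (S3). By (S1) and (S2), a chamber $\sigma$ of $K$
which contains $v$ meets exactly one of $A$ and $B$. Its \emph{lift}
$\tilde\sigma$ is obtained by replacing $v$ with $v_A$ or $v_B$ accordingly. If
$v\notin\sigma$ we put $\tilde\sigma=\sigma$. Disjoint chambers have disjoint
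lifts. For a chamber $\rho$ of $L$ we put
\[
\mu(\rho)=\rho+v_A+v_B .
\]

\begin{lem}\label{l:split}
The complex $K'$ is a closed flag complex of rank $d$. Its chambers are the lifts
$\tilde\sigma$ of the chambers of $K$ and the sets $\mu(\rho)$, and these are all
distinct.
\end{lem}

\begin{proof}
The listed sets are distinct cliques with $d$ vertices. Let $C$ be any clique of
$K'$. If $C\subseteq E+v_A+v_B$, then $C$ lies in some $\mu(\rho)$. Otherwise $C$
contains at most one of $v_A,v_B$. Rename that vertex $v$, if there is one, and
extend the result to a chamber $\sigma$ of $K$. If $v_A\in C$, then $C$ meets $A$,
and so $v_A\in\tilde\sigma$; the same holds for $v_B$. Hence
$C\subseteq\tilde\sigma$, and the list of chambers is complete.

Now let $|C|=d-1$. If $C$ contains both $v_A$ and $v_B$, it lies in two chambers
by (S2). If $C=\rho+v_A$ with $\rho\subseteq E$, it lies in $\mu(\rho)$ and in the
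lift of $\alpha(\rho)$, and in no other chamber; the case $C=\rho+v_B$ is
symmetric. In all other cases $C\not\subseteq E+v_A+v_B$, and the chambers
containing $C$ are the lifts of the two chambers $\sigma$ available in the
previous paragraph.
\end{proof}

\begin{exmp}\label{e:subdiv}
To \emph{subdivide} an edge $uv$ of $K$, delete it from the graph and add a new
vertex adjacent to $u$, to $v$ and to their common neighbors. In the dual simple
polytope this is the truncation of the face of codimension two in which the facets
$u$ and $v$ meet.

An edge subdivision is a split. Take $B=\{u\}$, let $E$ be the set of common
neighbors of $u$ and $v$, and let $A$ consist of the other neighbors of $v$. Then
(S1) is clear, and $L$ is the link of $uv$. Condition (S3) holds because the flip
of $u$ in $\rho+v+u$ is not adjacent to $u$. The vertex $v_A$ plays the part of
$v$, and $v_B$ is the new vertex.
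\end{exmp}

\section{Disjoint chambers and cycle covers}\label{s:covers}

\subsection{A substitute for rotation}
Rotating a polygon by one step sends every triangulation to a disjoint one. A
permutation with this property exists in every closed flag complex. We find it by
walking along Petrie polygons, in the sense of Coxeter \cite{Cox}. The
nonadjacency of a vertex and its flip, on which the proof depends, is the missing
edge exchange property used in \cite{OSSS} to study intersecting families of
chambers.

\begin{lem}\label{l:perm}
Let $L$ be a closed flag complex. There is a permutation $\varphi$ of the chambers
of $L$ such that $\rho\cap\varphi(\rho)=\emptyset$ for every chamber $\rho$.
\end{lem}

\begin{proof}
Let $r$ be the rank of $L$. If $r=0$ the only chamber is empty, and the identity
will do. Let $r\ge1$, and consider chambers together with an ordering of their
vertices. Define
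\[
\Pi(x_1,\dots,x_r)=(x_2,\dots,x_r,x_{r+1}),
\]
where $x_{r+1}$ is the flip of $x_1$ in $\{x_1,\dots,x_r\}$. Since $x_1$ is in
turn the flip of $x_{r+1}$ in $\{x_2,\dots,x_{r+1}\}$, the map $\Pi$ permutes the
ordered chambers.

Write $\Pi^r(x_1,\dots,x_r)=(x_{r+1},\dots,x_{2r})$. For each $i\le r$ the vertex
$x_{i+r}$ was obtained as a flip of $x_i$, so these two vertices are distinct and
nonadjacent. The chamber $\{x_{r+1},\dots,x_{2r}\}$ contains $x_{i+r}$, and
therefore it does not contain $x_i$. Thus $\Pi^r$ sends every ordered chamber to a
disjoint one.

Form a bipartite multigraph on two copies of the set of chambers. For each ordered
chamber $\mathbf x$, draw an edge from the chamber underlying $\mathbf x$ in the
first copy to the chamber underlying $\Pi^r(\mathbf x)$ in the second. As $\Pi^r$
is a bijection, every vertex has degree $r!$. By Hall's theorem a regular bipartite
multigraph of positive degree has a perfect matching, and such a matching is the
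required permutation.
\end{proof}

\subsection{Switches}
\begin{defn}
Let $K$ be a closed flag complex of rank at least one. A \emph{cycle cover} of $K$
is a $2$-regular multigraph on the set of all chambers of $K$ in which every edge
joins two disjoint chambers. Its components are called its \emph{cycles}. A
doubled edge is allowed, and counts as a cycle of length two.
\end{defn}

If $K$ has at least three chambers, a cycle cover with only one cycle is the same
thing as a Hamiltonian cycle of $\KG(K)$.

\begin{defn}
A \emph{switch} in a cycle cover consists of two distinct edges $\xi\sigma$ and
$\eta\tau$, with chosen ends $\sigma$ and $\tau$, such that
$\xi\cap\tau=\eta\cap\sigma=\emptyset$. To \emph{throw} the switch is to replace
these edges by $\xi\tau$ and $\eta\sigma$.
\end{defn}

The result is again a cycle cover. The two new edges form a switch, which can be
thrown back. The following is a form of Kotzig's argument for Euler tours avoiding
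prescribed transitions \cite{Kot}.

\begin{lem}\label{l:switch}
Suppose that a cycle cover is given together with a family of switches, no two of
which share an edge. Then some of the switches can be thrown so that, in the
resulting cover, the two edges of each switch of the family lie on one cycle.
\end{lem}

\begin{proof}
The switches can be set independently of each other. Choose a setting with the
least possible number of cycles. Suppose that the edges $\xi\sigma$ and $\eta\tau$
of some switch lie on different cycles. Deleting them leaves a path from $\xi$ to
$\sigma$ and a disjoint path from $\eta$ to $\tau$. The edges $\xi\tau$ and
$\eta\sigma$ join these paths into one cycle. Throwing the switch therefore lowers
the number of cycles, a contradiction.
\end{proof}

\section{Lifting cycles through a split}\label{s:lift}

In this section $K'$ is a split of $K$, with the notation of
Definition~\ref{d:split}. The lifts of $\alpha(\rho)$ and $\beta(\rho)$ are
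\[
\tilde\alpha(\rho)=\rho+v_A+a(\rho)\qquad\text{and}\qquad
\tilde\beta(\rho)=\rho+v_B+b(\rho).
\]
By (S2) and Lemma~\ref{l:perm} we may fix a permutation $\varphi$ of the chambers
of $L$ which sends each of them to a disjoint one.

\begin{thm}\label{t:lift}
For every cycle cover $H$ of $K$ there is a cycle cover $H'$ of $K'$ with the
following properties.
\begin{enumerate}
\item If $\sigma$ and $\tau$ lie on one cycle of $H$, then $\tilde\sigma$ and
$\tilde\tau$ lie on one cycle of $H'$.
\item For every chamber $\rho$ of $L$, the chambers $\tilde\alpha(\rho)$,
$\tilde\beta(\rho)$, $\mu(\rho)$ and $\mu(\varphi(\rho))$ lie on one cycle of $H'$.
\end{enumerate}
\end{thm}

\begin{proof}
Call the chambers $\alpha(\rho)$ and $\beta(\rho)$ \emph{special}. As $\rho$
ranges over the chambers of $L$ they are all distinct, because a special chamber
meets $E$ in $\rho$ and meets just one of $A$ and $B$. Every special chamber
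contains $v$. Hence each edge of $H$ has at most one special end.

Let $\sigma$ be $\alpha(\rho)$ or $\beta(\rho)$, and let $\xi$ be a neighbor of
$\sigma$ in $H$. Then $\xi$ avoids $\rho+v$, and $\tilde\xi=\xi$ contains neither
$v_A$ nor $v_B$. Consequently
\begin{equation}\label{e:both}
\xi\ \text{ is disjoint from both }\ \tilde\sigma\ \text{ and }\ \mu(\rho).
\end{equation}
Also, for every chamber $\rho$ of $L$,
\begin{equation}\label{e:new}
\tilde\alpha(\rho)\cap\tilde\beta(\varphi(\rho))=\emptyset .
\end{equation}
Indeed $\rho$ and $\varphi(\rho)$ are disjoint subsets of $E$. The other two
vertices of the first chamber lie in $A+v_A$, and the other two vertices of the
second lie in $B+v_B$.

We build a multigraph $H_0$ on the chambers of $K'$ in three steps.
\begin{itemize}
\item Replace every edge $\sigma\tau$ of $H$ by $\tilde\sigma\tilde\tau$.
\item For each $\rho$ and each $\sigma\in\{\alpha(\rho),\beta(\rho)\}$, choose one
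of the two edges at $\tilde\sigma$ and move its end from $\tilde\sigma$ to
$\mu(\rho)$.
\item For each $\rho$, add an edge from $\tilde\alpha(\rho)$ to
$\tilde\beta(\varphi(\rho))$.
\end{itemize}
By \eqref{e:both} and \eqref{e:new}, every edge of $H_0$ joins disjoint chambers.
The lift of a nonspecial chamber keeps its two edges. The lift of a special
chamber loses one edge and, since $\varphi$ is a permutation, gains exactly one.
Each $\mu(\rho)$ receives one edge from $\tilde\alpha(\rho)$ and one from
$\tilde\beta(\rho)$. By Lemma~\ref{l:split}, $H_0$ is a cycle cover of $K'$.

The two edges of $H$ at a special chamber $\sigma\in\{\alpha(\rho),\beta(\rho)\}$
have become edges $\xi\tilde\sigma$ and $\eta\,\mu(\rho)$ of $H_0$. By
\eqref{e:both} they form a switch, with chosen ends $\tilde\sigma$ and
$\mu(\rho)$. No edge belongs to two of these switches, because no edge of $H$ has
two special ends. The edges added in the third step belong to none of them. Let
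$H'$ be the cycle cover which Lemma~\ref{l:switch} provides for this family.

Each edge $e$ of $H$ has a descendant $e'$ in $H'$, obtained by lifting its ends
and possibly moving its special end. We claim that for every chamber $\sigma$ of
$K$, with edges $e$ and $f$ in $H$, the descendants $e'$ and $f'$ lie on the cycle
of $H'$ through $\tilde\sigma$. If $\sigma$ is not special, both of them end at
$\tilde\sigma$. If $\sigma$ is special, they are the two edges of a switch, so
they lie on one cycle, and one of them ends at $\tilde\sigma$. This proves the
claim. It follows that for any edge $e=\sigma\tau$ of $H$, both $\tilde\sigma$ and
$\tilde\tau$ lie on the cycle containing $e'$. This gives (1).

The cycle containing the two edges of the switch at $\alpha(\rho)$ passes through
$\tilde\alpha(\rho)$ and $\mu(\rho)$. In the same way $\tilde\beta(\rho)$ and
$\mu(\rho)$ lie on one cycle, for every $\rho$. Finally $H'$ contains the edge
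from $\tilde\alpha(\rho)$ to $\tilde\beta(\varphi(\rho))$, so the cycle through
$\mu(\rho)$ is also the cycle through $\mu(\varphi(\rho))$. This gives (2).
\end{proof}

\begin{cor}\label{c:preserve}
If $\KG(K)$ is Hamiltonian, then so is $\KG(K')$. In particular, Hamiltonicity of
the Kneser graph of a flag simple polytope is preserved by truncating a face of
codimension two.
\end{cor}

\begin{proof}
Take $H$ to be a Hamiltonian cycle. By (1) all lifts lie on one cycle of $H'$, and
by (2) this cycle also contains every $\mu(\rho)$.
\end{proof}

\begin{exmp}
Let $K$ be the pentagon with vertices $1,\dots,5$ in cyclic order, and let $H$ be
the cycle $(12,\,34,\,51,\,23,\,45)$. Split $v=1$ with $A=\{5\}$, $B=\{2\}$ and
$E=\emptyset$, and write $p=v_A$ and $q=v_B$. Then $K'$ is a hexagon. The special
chambers are $51$ and $12$, with lifts $5p$ and $q2$, and the only new chamber is
$pq$. Suppose that at both special chambers we move the edge which leads to $34$.
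Then $H_0$ consists of the two cycles
\[
(pq,\,34)\qquad\text{and}\qquad(5p,\,23,\,45,\,q2).
\]
The switch at $51$ consists of the edge from $23$ to $5p$ and one of the edges
from $34$ to $pq$. Throwing it produces the Hamiltonian cycle
$(pq,\,23,\,45,\,q2,\,5p,\,34)$.
\end{exmp}

\section{Kneser graphs of truncated cubes}\label{s:cubes}

Corollary~\ref{c:preserve} cannot be applied to the cube, whose Kneser graph is a
matching. We first isolate the reason why that graph is disconnected, and then
show that it is the only obstruction which survives a sequence of splits.

\begin{defn}
A \emph{polar pair} of a closed flag complex $K$ is a pair of nonadjacent
vertices, each of which is adjacent to all the remaining vertices. The set of
polar pairs is denoted $Z(K)$.
\end{defn}

Distinct polar pairs are disjoint. Every chamber contains exactly one vertex of
each polar pair, and exchanging this vertex for its partner gives another chamber.
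A polar pair is the same as a join factor $O_1$, so for the dual complex of a
polytope $P$ the polar pairs correspond to the factors of $P$ which are segments.

\begin{defn}
Let $Z\subseteq Z(K)$. Two chambers \emph{agree} on a pair in $Z$ if they contain
the same one of its vertices. They are \emph{$Z$-parallel} if they agree on all
pairs in $Z$ or on none of them.
\end{defn}

This is an equivalence relation. It has one class when $|Z|\le1$, and $2^{|Z|-1}$
classes otherwise. Disjoint chambers agree on no polar pair, and so they are
always $Z(K)$-parallel.

\begin{thm}\label{t:main}
Let $K$ be obtained from $O_d$, $d\ge2$, by a sequence of splits, and let $k$ be
its number of polar pairs. Then $K$ has a cycle cover whose cycles span the
classes of $Z(K)$-parallel chambers, one cycle for each class. In particular
$\KG(K)$ is Hamiltonian if $k\le1$, and it has exactly $2^{k-1}$ components if
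$k\ge2$.
\end{thm}

\begin{proof}
Every component of $\KG(K)$ lies within one class, and $K$ has at least
$d+1\ge3$ chambers. It is therefore enough to find a cycle cover in which any two
$Z(K)$-parallel chambers lie on one cycle. We use induction on the number of
splits. In $O_d$ two parallel chambers are equal or complementary, and we take the
cover which joins each chamber to its complement by a doubled edge.

Now let $H$ be such a cover of $K$, let $K'$ be a split of $K$, and let $H'$ be
given by Theorem~\ref{t:lift}. Put $Z=Z(K)$, and let $Z'$ be the set of those
pairs in $Z$ which are contained in $E$. Each pair in $Z'$ is a polar pair of $L$
and also of $K'$. So it makes sense to compare chambers of $K$, $L$ and $K'$ on
$Z'$, and it suffices to show that $Z'$-parallel chambers of $K'$ lie on one cycle
of $H'$.

We first describe $Z\setminus Z'$. It may contain a pair to which $v$ belongs. Any
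other pair $\{p,q\}\in Z\setminus Z'$ consists of neighbors of $v$, not both in
$E$; say $p\in A$. The set $B$ is nonempty and contains no neighbor of $p$, so
$B=\{q\}$. By symmetry $A=\{p\}$. Hence there is at most one pair of this second
kind, and if it exists then $\alpha(\rho)$ contains $p$ and $\beta(\rho)$ contains
$q$ for every $\rho$.

\smallskip
\noindent\emph{Claim. If a chamber $\sigma$ of $K$ and a chamber $\rho$ of $L$ are
$Z'$-parallel, then $\tilde\sigma$ and $\mu(\rho)$ lie on one cycle of $H'$.}
\smallskip

Suppose that $v$ belongs to a polar pair and $v\notin\sigma$. Then we replace
$\sigma$ by the chamber obtained by exchanging its vertex in every pair of $Z$.
The new chamber contains $v$ and is $Z$-parallel to the old one. By induction and
Theorem~\ref{t:lift}(1), the cycle through $\tilde\sigma$ has not changed.

Next, if $\rho$ and $\sigma$ do not agree on all pairs in $Z'$, then they agree on
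none, and we replace $\rho$ by $\varphi(\rho)$. The chamber $\varphi(\rho)$ is
disjoint from $\rho$, so it agrees with $\sigma$ on all pairs in $Z'$. By
Theorem~\ref{t:lift}(2), the cycle through $\mu(\rho)$ has not changed.

After these replacements, both $\alpha(\rho)$ and $\beta(\rho)$ agree with
$\sigma$ on the pairs in $Z'$ and on the pair containing $v$, if there is one. At
least one of them also agrees with $\sigma$ on the pair of the second kind, if
there is one. That chamber agrees with $\sigma$ on all of $Z$, so it lies on the
cycle of $H$ through $\sigma$. Parts (1) and (2) of Theorem~\ref{t:lift} now prove
the claim.

\smallskip
Finally, take two $Z'$-parallel chambers of $K'$. The chamber $\mu(\rho)$ agrees
with $\tilde\alpha(\rho)$ on $Z'$ and lies on the same cycle, so we may assume
that both are lifts $\tilde\sigma$ and $\tilde\tau$. By making exchanges in the
pairs of $Z'$, any chamber of $L$ can be turned into a chamber $\rho$ which agrees
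with $\sigma$ on all of them. By the claim, $\tilde\sigma$ and $\tilde\tau$ both
lie on the cycle through $\mu(\rho)$.
\end{proof}

\begin{cor}\label{c:cube}
For a $2$-truncated cube $P$ of dimension at least two, the following are
equivalent:
\begin{enumerate}
\item $\KG(P)$ is Hamiltonian;
\item $\KG(P)$ is connected;
\item $P$ is not the product of a square and another polytope (possibly a point).
\end{enumerate}
\end{cor}

\begin{proof}
By Example~\ref{e:subdiv}, Theorem~\ref{t:main} applies to the dual complex of
$P$. This complex has at least two polar pairs exactly when it is the join of
$O_2$ with the link of one of its edges, that is, when $P$ is the product of a
square with one of its faces.
\end{proof}

\begin{rem}
The restriction to codimension two cannot be dropped. Call the facets of the
$3$-cube $x_i^\pm$, and cut off the vertex $x_1^+x_2^+x_3^+$ by a new facet $t$.
The Kneser graph of the resulting polytope consists of the path
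\[
x_1^-x_2^-x_3^-,\qquad t\,x_1^+x_2^+,\qquad x_1^-x_2^-x_3^+,\qquad x_1^+x_2^+x_3^-
\]
and its two images under cyclic permutation of the indices. It is connected, but
it is a tree.
\end{rem}

\section{The Kneser graph of a graph associahedron}\label{s:graphs}

\subsection{From the cube to the tubing complex}
The next lemma is the graphical case of Volodin's theorem \cite{Vol}. We include a
proof along his lines, so that the answer for graphs can be checked in full.

\begin{lem}[Volodin]\label{l:volodin}
If $G$ is a connected graph with $n\ge2$ nodes, then $\N(G)$ is obtained from
$O_{n-1}$ by a sequence of edge subdivisions.
\end{lem}

\begin{proof}
Let $\T$ be the set of all tubes, including the node set $V$. Call a family
$\B\subseteq\T$ \emph{admissible} if it contains $V$ and all singletons, and
\begin{enumerate}
\item[(B1)] the union of two intersecting members of $\B$ belongs to $\B$;
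\item[(B2)] each member with at least two nodes is a disjoint union of two members.
\end{enumerate}
The family $\T$ is admissible: for (B2), remove a leaf from a spanning tree of the
tube. Let $\N(\B)$ be the flag complex on $\B\setminus\{V\}$ in which two sets are
adjacent if they are nested or if their union is not in $\B$. Thus
$\N(\T)=\N(G)$.

Number the nodes so that every $[j]$ is a tube. The singletons and the sets $[j]$
form an admissible family $\B_0$. The only nonadjacent pairs in $\N(\B_0)$ consist
of $[j-1]$ and $\{j\}$ for $2\le j\le n$, so $\N(\B_0)=O_{n-1}$. It remains to
show that any admissible $\B\ne\T$ can be enlarged by one tube in such a way that
$\N(\B)$ changes by an edge subdivision.

A minimal tube outside $\B$ is a disjoint union of two smaller tubes, which belong
to $\B$. So we can choose a tube $M=I\sqcup J\notin\B$, with $I,J\in\B$, having as
many nodes as possible. Put $\B'=\B\cup\{M\}$. Clearly $\B'$ satisfies (B2). For
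(B1), let $T\in\B$ meet $M$, and say that it meets $I$. Then $T\cup I\in\B$. If
$T$ also meets $J$, then $T\cup M\in\B$. If not, the tube
$T\cup M=(T\cup I)\sqcup J$ equals $M$ or belongs to $\B$, by the choice of $M$.
Thus $\B'$ is admissible.

Since $M\notin\B$, condition (B1) shows that
\begin{equation}\label{e:star}
\text{no member of $\B$ contained in $M$ meets both $I$ and $J$.}
\end{equation}
An edge of $\N(\B)$ is lost in $\N(\B')$ exactly when the union of its ends is
$M$, and by \eqref{e:star} the only such edge is $IJ$. The new vertex $M$ is
adjacent to $I$ and $J$. Let $T$ be any other vertex of $\N(\B)$. We must show
that $T$ is adjacent to $M$ in $\N(\B')$ if and only if it is adjacent to both $I$
and $J$ in $\N(\B)$. There are four cases.
\begin{enumerate}
\item If $T\supset M$, all three adjacencies hold.
\item If $T\subset M$, then by \eqref{e:star} we may assume that $T\subset I$.
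Again by \eqref{e:star} we have $T\cup J\notin\B$, so all three adjacencies hold.
\item Suppose that $T$ meets $M$ but is not nested with it. Then $T$ is not
adjacent to $M$. If $T$ were adjacent to both $I$ and $J$, it would contain one of
them, say $I$, and be disjoint from the other. But then $T\cup J=T\cup M$ would
belong to $\B$, contradicting the adjacency of $T$ and $J$.
\item Suppose that $T$ is disjoint from $M$. If $T\cup I$ or $T\cup J$ is in $\B$,
then $T\cup M\in\B'$ by (B1). Conversely, let $T\cup M\in\B'$, so that
$T\cup M\in\B$. Choose a minimal $S\in\B$ which is contained in $T\cup M$ and
meets at least two of the sets $T,I,J$. By (B2) and minimality, $S$ is the union
of two members of $\B$, each contained in one of these three sets. So $S$ meets
exactly two of them, and their union is in $\B$ by (B1). This union is not $M$,
hence it is $T\cup I$ or $T\cup J$.
\end{enumerate}
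Therefore $\N(\B')$ is obtained from $\N(\B)$ by subdividing $IJ$.
\end{proof}

\subsection{The classification}
\begin{lem}\label{l:nopolar}
If $G$ is connected and has at least three nodes, then $\N(G)$ has no polar pair.
\end{lem}

\begin{proof}
Suppose that the tubes $T$ and $T'$ form a polar pair. Since $T\ne V$, some node
$x\notin T$ has a neighbor in $T$. The tube $\{x\}$ is not compatible with $T$, so
$T'=\{x\}$. By symmetry $T=\{y\}$, where $y$ is a neighbor of $x$. As $G$ is
connected and has a third node, one of $x$ and $y$ has a further neighbor $z$.
Then $\{z\}$ is incompatible with $T'$ or with $T$, a contradiction.
\end{proof}

\begin{thm}\label{t:graph}
The Kneser graph $\KG(\Assoc(G))$ is Hamiltonian if and only if $G$ has a
component with at least three nodes and at most one component with exactly two
nodes. In particular, it is Hamiltonian for every connected graph with at least
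three nodes.
\end{thm}

\begin{proof}
If every component has at most two nodes, then $\Assoc(G)$ is a point or a cube,
and its Kneser graph contains no cycle of length three or more.

Otherwise $\Assoc(G)$ has dimension $d\ge2$. Its dual complex $K$ is the join of
the tubing complexes of the components with at least two nodes. Subdividing an
edge in one factor of a join amounts to subdividing that edge in the join, and
$O_r*O_s=O_{r+s}$. So by Lemma~\ref{l:volodin}, $K$ is obtained from $O_d$ by edge
subdivisions, and Theorem~\ref{t:main} applies. The polar pairs of a join are the
polar pairs of its factors. A component with two nodes contributes one polar pair,
and by Lemma~\ref{l:nopolar} a larger component contributes none. Hence $\KG(K)$
is Hamiltonian if at most one component has exactly two nodes, and is disconnected
otherwise.
\end{proof}

\begin{rema}\label{r:simplex}
\end{rema}
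\vspace{-2\baselineskip}
\noindent\hspace*{7em}In the convention of \cite{Dev}, the polytope of a graph
with $c$ components is the product of ours with a simplex of dimension $c-1$. For
$c=1$ nothing changes. For $c\ge3$ any two vertices of the simplex share a facet,
so the Kneser graph has no edges. For $c=2$ the extra segment has the same effect
as an extra component with two nodes. In that convention, therefore, the Kneser
graph is Hamiltonian exactly when $G$ has at most two components, at least one
component with three or more nodes, and no component with exactly two.

\section{Extension to other flag polytopes}\label{s:other}

\subsection{Nestohedra and generalized associahedra}
Volodin's theorem in its full form states that every flag nestohedron is a
$2$-truncated cube \cite{Vol}. Corollary~\ref{c:cube} thus gives the following.

\begin{cor}\label{c:nesto}
The Kneser graph of a flag nestohedron of dimension at least two is Hamiltonian if
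and only if the nestohedron has no square factor.
\end{cor}

Gorsky proved that the generalized associahedron of any finite Coxeter group is a
$2$-truncated cube \cite[Corollary 3]{Gor}. Its dual complex is the cluster
complex \cite{FZ,FR}, and two vertices are adjacent in its Kneser graph when the
corresponding clusters are disjoint.

\begin{cor}\label{c:cluster}
Let $W$ be a finite Coxeter group of rank at least two. The Kneser graph of the
generalized associahedron of $W$ is Hamiltonian if and only if $W$ has at most one
irreducible factor of type $A_1$.
\end{cor}

\begin{proof}
The cluster complex of $W$ is the join of those of its irreducible factors, and a
factor $A_1$ contributes one polar pair. By Theorem~\ref{t:main} it suffices to
show that there is no polar pair when $W$ is irreducible of rank at least two.

We use the following standard facts \cite{FZ,FR}. The negative simple roots
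$y_1,\dots,y_d$ form a chamber $\sigma$. For $i\ne j$, the link of
$\sigma-y_i-y_j$ is the cluster complex of the corresponding parabolic subgroup of
rank two. It is a cycle of length $m_{ij}+2$, where $(m_{ij})$ is the Coxeter
matrix.

A polar pair would contain some $y_i$. For every $j\ne i$ it would then be a polar
pair of the link of $\sigma-y_i-y_j$. A cycle with a polar pair has length four,
so $m_{ij}=2$ for all $j\ne i$. This contradicts irreducibility.
\end{proof}

\subsection{Dimension three}
Up to now we have only applied Theorem~\ref{t:main} to edge subdivisions. General
splits account for all flag polytopes in dimension three. We use the theorem that
every flag simplicial $2$-sphere can be reduced to $O_3$ by a sequence of edge
contractions in which all the intermediate complexes are flag $2$-spheres
\cite{Vol3}.

\begin{cor}\label{c:three}
Every flag simple $3$-polytope other than the cube has a Hamiltonian Kneser graph.
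\end{cor}

\begin{proof}
Suppose that contracting the edge $xy$ of a flag $2$-sphere $K'$ to a vertex $v$
gives a flag $2$-sphere $K$. The neighbors of $v$ induce a cycle in $K$. Let $E$
consist of the two common neighbors of $x$ and $y$. Removing $E$ from the cycle
leaves two arcs $A$ and $B$, formed by the remaining neighbors of $x$ and of $y$
respectively. Both arcs are nonempty, because every vertex of $K'$ has degree at
least four. Conditions (S1)--(S3) follow, so $K'$ is a split of $K$.

Thus Theorem~\ref{t:main} applies to every flag $2$-sphere. A closed flag complex
of rank three with two polar pairs is the join of $O_2$ with a closed flag complex
of rank one, and is therefore $O_3$.
\end{proof}

\begin{rem}
In rank four there is a flag sphere other than $O_4$ in which no edge can be
contracted without destroying flagness \cite{Ven}, and so Theorem~\ref{t:main}
does not reach all flag spheres. Lemma~\ref{l:perm} still provides each of them
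with a cycle cover. We do not know whether the Kneser graph of every flag sphere
of rank at least two with at most one polar pair is Hamiltonian. By
Corollary~\ref{c:preserve}, it would be enough to decide this for the spheres
which are not splits of a smaller sphere with at most one polar pair.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CD}
M.~P. Carr and S.~L. Devadoss, \emph{Coxeter complexes and graph-associahedra},
Topology Appl. \textbf{153} (2006), 2155--2168.

\bibitem{Cox}
H.~S.~M. Coxeter, \emph{Regular polytopes}, third edition, Dover, New York, 1973.

\bibitem{Dev}
S.~L. Devadoss, \emph{A realization of graph associahedra}, Discrete Math.
\textbf{309} (2009), 271--276.

\bibitem{FR}
S.~Fomin and N.~Reading, \emph{Generalized cluster complexes and Coxeter
combinatorics}, Int. Math. Res. Not. (2005), no.~44, 2709--2757.

\bibitem{FZ}
S.~Fomin and A.~Zelevinsky, \emph{$Y$-systems and generalized associahedra}, Ann.
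of Math. (2) \textbf{158} (2003), 977--1018.

\bibitem{Gor}
M.~Gorsky, \emph{Subword complexes and $2$-truncated cubes}, Russian Math. Surveys
\textbf{69} (2014), 572--574; arXiv:2011.05078.

\bibitem{Kot}
A.~Kotzig, \emph{Moves without forbidden transitions in a graph}, Mat. \v{C}asopis
\textbf{18} (1968), 76--80.

\bibitem{Lov}
L.~Lov\'asz, \emph{Kneser's conjecture, chromatic number, and homotopy}, J. Combin.
Theory Ser. A \textbf{25} (1978), 319--324.

\bibitem{LN}
F.~H. Lutz and E.~Nevo, \emph{Stellar theory for flag complexes}, Math. Scand.
\textbf{118} (2016), 70--82.

\bibitem{MP}
T.~Manneville and V.~Pilaud, \emph{Graph properties of graph associahedra}, S\'em.
Lothar. Combin. \textbf{73} (2015), Art. B73d.

\bibitem{MMN}
A.~Merino, T.~M\"utze and Namrata, \emph{Kneser graphs are Hamiltonian}, Adv. Math.
\textbf{468} (2025), Paper No. 110189.

\bibitem{MPZ}
A.~Molnar, C.~Pohoata and M.~Zheng, \emph{Kneser graphs of triangulations are
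Hamiltonian}, arXiv:2604.21888 (2026).

\bibitem{MPZZ}
A.~Molnar, C.~Pohoata, M.~Zheng and D.~G. Zhu, \emph{A Lov\'asz--Kneser theorem
for triangulations}, arXiv:2510.27689 (2025).

\bibitem{OSSS}
J.~Olarte, F.~Santos, J.~Spreer and C.~Stump, \emph{The EKR property for flag pure
simplicial complexes without boundary}, arXiv:1710.02518.

\bibitem{Ven}
L.~Venturello, \emph{On flag spheres with few equators}, arXiv:2203.10003.

\bibitem{Vol}
V.~D. Volodin, \emph{Cubical realizations of flag nestohedra and Gal's
conjecture}, arXiv:0912.5478.

\bibitem{Vol3}
V.~D. Volodin, \emph{Combinatorics of flag simplicial $3$-polytopes}, Russian Math.
Surveys \textbf{70} (2015), 168--170.

\end{thebibliography}

\end{document}
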